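\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{cl}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\oT}{\overline{T}}

\title{Blocking common bases of two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:} Given two matroids on a ground set of size $m$, a cost function $c$ and a weight function $w$, a \textbf{blocker} is a set that meets every minimum $c$-cost common base. Finding a blocker of minimum weight is NP-hard. We show that the problem can be solved exactly in time $m^{O(\gamma)}$, where $\gamma$ is the integrality gap of the natural linear programming relaxation on the given instance. So a bounded gap always yields an exact polynomial algorithm. Next we prove that $\gamma\le 2k$ for the minimum cost covers of any intersecting supermodular function with values at most $k$. It follows that for every fixed $k$, with arbitrary costs and weights, one can optimally block the minimum cost unions of $k$ arborescences and the minimum cost rooted $k$-node-connected subgraphs. The exponents are optimal up to a constant factor. The undirected case is different: weighted blocking of unions of two spanning trees is NP-hard. The same reduction shows that finding a minimum cut of the planar rigidity matroid is NP-hard, a problem whose complexity was listed as open by Bern\'ath and Kir\'aly.
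\end{quote}

\begin{quote}
{\bf Keywords: matroid intersection, arborescences, polynomial algorithm, covering, rigidity}
\end{quote}

\section{Introduction}

Let $M_1$ and $M_2$ be matroids on a ground set $S$ of size $m$, given by independence oracles. A \textbf{common base} is a set that is a base of both; we assume that one exists. For a cost function $c:S\to\Qset$, the common bases of minimum cost are called \textbf{optimal}, and their family is denoted by $\cB$. A \textbf{blocker} of a family is a set that meets all of its members.

An optimal common base can be found in polynomial time, see \cite[Chapter 41]{schrijver}. We study how expensive it is to destroy all of them.

\begin{prob}[\textbf{Blocking optimal common bases}]\label{prob:1}
Given $M_1$, $M_2$, a cost function $c:S\to\Qset$ and a weight function $w:S\to\Qset_+\cup\{\infty\}$, find a blocker $H$ of $\cB$ for which $w(H)$ is minimum.
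\end{prob}

Write $\tau$ for this minimum. Throughout the paper we assume that a blocker of finite weight exists. The natural relaxation is
\begin{equation}\label{eq:lp}
\tau^*=\min\{wy:\ y\in\mathbb{R}_+^S,\ y(B)\ge 1\text{ for every }B\in\cB\},
\end{equation}
where $y(e)=0$ if $w(e)=\infty$. The \textbf{gap} of the instance is $\gamma=\tau/\tau^*$. If $\tau^*=0$ then $\tau=0$, and we put $\gamma=1$.

The motivating special case concerns a digraph $D=(V,A)$. A \textbf{$k$-union-arborescence} is the arc-disjoint union of $k$ spanning arborescences. It is a \textbf{$k$-union-$r$-arborescence} if all of them are rooted at the node $r$.

\begin{prob}[\textbf{Blocking optimal unions of arborescences}]\label{prob:2}
Given $D$, $k$, arc costs $c$ and arc weights $w$, find a minimum weight blocker of the minimum cost $k$-union-arborescences (or $k$-union-$r$-arborescences).
\end{prob}

Problem \ref{prob:1} is NP-hard already for the perfect matchings of a bipartite graph \cite{joret}, and polynomial algorithms have been found one special case at a time. Bern\'ath and Pap solved Problem \ref{prob:2} for $k=1$ \cite{bp1}. In \cite{bp2} they treated uniform costs, giving a polynomial algorithm for unit weights and an $m^{O(k^2)}$ algorithm for general weights. Bern\'ath and Kir\'aly \cite{bk} allowed general costs, with unit weights and fixed $k$. These papers use the special structure of in-degree functions, and none of them handles general costs together with general weights for any $k\ge2$.

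Our main result applies to any two matroids. A bounded gap normally suggests only an approximation algorithm. Here it gives an exact one.

\begin{thm}\label{thm:main}
Problem \ref{prob:1} can be solved deterministically by $O((2m+1)^{4\gamma})$ minimum $s$--$t$ cut computations, with polynomial additional work for each. The algorithm does not need to know $\gamma$.
\end{thm}

To apply the theorem we bound the gap for a large class of directed connectivity problems. The terms used below are defined in Section \ref{sec:not}.

\begin{prob}[\textbf{Blocking optimal covers}]\label{prob:3}
Given a digraph, an intersecting supermodular bi-set function $p\le k$ (where $k\ge1$), arc costs $c$ and arc weights $w$, find a minimum weight blocker of the minimum cost covers of $p$.
\end{prob}

\begin{thm}\label{thm:gap}
Every instance of Problem \ref{prob:3} has gap at most $2k$.
\end{thm}

\begin{cor}\label{cor:main}
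Problems \ref{prob:2} and \ref{prob:3} can be solved with $|A|^{O(k)}$ minimum cut computations, and hence in polynomial time for every fixed $k$. This includes blocking the minimum cost rooted $k$-node-connected spanning subgraphs.
\end{cor}

The exponents in Theorem \ref{thm:main} and Corollary \ref{cor:main} cannot be made sublinear; for the corollary this assumes the Exponential Time Hypothesis (ETH). The corollary also depends on the graph being directed.

\begin{thm}\label{thm:hard}
The following problems are NP-hard.
\begin{enumerate}
\item Given an edge-weighted undirected graph, find a minimum weight blocker of the unions of two edge-disjoint spanning trees.
\item Given a simple graph that is generically rigid in the plane, find a smallest set of edges whose removal destroys rigidity.
\end{enumerate}
\end{thm}

The first problem is polynomial for unit weights (see \cite{bk}). The second is the minimum cut problem of the rigidity matroid, which is listed as open in \cite{bk}.

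The first step of our algorithm is to compute a fractional packing and pick a member that meets the optimum in few elements. This idea is due to Karger \cite{karger}. It was used for $k$-cuts in \cite{thorup,cqx}, and recently Cong, Xu and Zhao \cite{cxz1,cxz2} developed it for a single matroid. For spanning trees, the few edges shared with the tree leave only a bounded number of candidate cuts. For two matroids this fails: exponentially many minimal blockers can meet a common base in the same single element. Our contribution is to show that the candidates can be grouped into few classes, each consisting of the cuts of one network. These networks are variants of the exchange graph of the matroid intersection algorithm.

The paper has the following structure. Section \ref{sec:not} fixes the notation, and Section \ref{sec:variants} reduces all three problems to Problem \ref{prob:1} without costs. Section \ref{sec:gen} collects the facts we need about blockers and packings. Theorem \ref{thm:main} is proved in Section \ref{sec:two}, and Theorem \ref{thm:gap} in Section \ref{sec:covers}. Section \ref{sec:hard} contains the lower bounds.

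\section{Notation}\label{sec:not}

The rank and closure functions of $M_i$ are $r_i$ and $\spn_i$, and $R$ is the size of a common base. For a vector $x$ we write $x(Z)=\sum_{e\in Z}x(e)$. The arcs entering and leaving a node set $Z$ form the sets $\delta^{in}(Z)$ and $\delta^{out}(Z)$.

Let $D=(V,A)$ be a digraph with a root $r$. A \textbf{bi-set} is a pair $X=(X_O,X_I)$ with $\emptyset\ne X_I\subseteq X_O\subseteq V-r$. Union, intersection and containment are taken in both coordinates. Two bi-sets are \textbf{intersecting} if their inner sets $X_I$ meet. A family of bi-sets is \textbf{laminar} if any two intersecting members are comparable. An arc \textbf{enters} $X$ if its head is in $X_I$ and its tail is not in $X_O$. We write $\varrho_x(X)$ for the sum of $x$ over these arcs, and $\varrho_F(X)$ for the number of them that belong to $F\subseteq A$.

An integer-valued bi-set function $p$, given by an evaluation oracle, is \textbf{intersecting supermodular} if $p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for all intersecting $X,Y$. A set $F\subseteq A$ is a \textbf{cover} of $p$ if $\varrho_F(X)\ge p(X)$ for every bi-set $X$. We assume that $A$ is a cover. The gap of Problem \ref{prob:3} is defined by \eqref{eq:lp}, with the minimum cost covers in place of $\cB$.

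By Menger's theorem, the covers of $p(X)=k-|X_O-X_I|$ are the arc sets that contain $k$ openly disjoint paths from $r$ to each other node. These are the \textbf{rooted $k$-node-connected} spanning subgraphs. The covers of $p(X)=k-k|X_O-X_I|$ are the arc sets that enter every non-empty subset of $V-r$ at least $k$ times. By Edmonds' disjoint arborescence theorem \cite{ed73}, these are the sets containing a $k$-union-$r$-arborescence.

\section{Equivalence of versions}\label{sec:variants}

The reductions in this section are standard. The second one is a variant of Frank's matroid description of rooted connectivity \cite{f09}.

\begin{thm}\label{thm:versions}
There are polynomial reductions
\begin{enumerate}
\item from Problem \ref{prob:2} to Problem \ref{prob:3} with the same $k$,
\item from Problem \ref{prob:3} to Problem \ref{prob:1} with $m=2|A|$ and the same gap,
\item from Problem \ref{prob:1} to its special case $c\equiv0$, with the same $S$ and the same gap.
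\end{enumerate}
\end{thm}

\begin{proof}
1. All feasible sets in Problem \ref{prob:2} have the same size, so we may shift the costs to be positive. Then the optimal covers of $k-k|X_O-X_I|$ are the optimal $k$-union-$r$-arborescences. If the roots are free, add a new node $r$ and $k$ parallel arcs from $r$ to each node. Give the new arcs infinite weight and cost $c(A)+1$. An optimal cover uses exactly $k$ of them, and its other arcs form an optimal $k$-union-arborescence of $D$. Every optimal $k$-union-arborescence arises in this way.

2. For each arc $a$ take a copy $\bar a$ of cost $0$ and weight $\infty$, and let $S$ consist of the arcs and their copies. Let $M_2$ be the partition matroid that allows one element from each pair $\{a,\bar a\}$. Its bases are the sets $F^+=F\cup\{\bar a:a\notin F\}$ with $F\subseteq A$. For a bi-set $X$, let $A_X$ be the set of arcs with head in $X_I$, and put
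\[
E(X)=\{a\in A_X:\text{the tail of $a$ is in }X_O\}\cup\{\bar a:a\in A_X\},\qquad b(X)=|A_X|-p(X)\ge0 .
\]
Call $I\subseteq S$ independent if $|I\cap E(X)|\le b(X)$ for all $X$. Since $|F^+\cap E(X)|=|A_X|-\varrho_F(X)$, the set $F^+$ is independent exactly when $F$ is a cover.

We check that this defines a matroid. We have $E(X\cap Y)=E(X)\cap E(Y)$ and $E(X\cup Y)\supseteq E(X)\cup E(Y)$. Hence $b(X)-|I\cap E(X)|$ is submodular on intersecting pairs, and independence can be tested by submodular minimization. Let $I$ be a maximal independent subset of some $Z\subseteq S$, and let $X^1,\dots,X^j$ be the maximal bi-sets whose inequalities $I$ satisfies with equality. By submodularity their inner sets are disjoint. By the maximality of $I$, the disjoint sets $E(X^i)$ cover $Z-I$. So any independent subset of $Z$ has at most $\sum_i b(X^i)+|Z-\bigcup_iE(X^i)|=|I|$ elements.

Let $M_1$ be this matroid truncated to rank $|A|$. The common bases of $M_1$ and $M_2$ are the sets $F^+$ where $F$ is a cover. The copies have infinite weight, so they affect neither $\tau$ nor $\tau^*$.

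3. By the weight splitting theorem \cite{f81}, we can compute $c_1,c_2$ with $c=c_1+c_2$ such that $\cB$ consists of the sets that are minimum $c_i$-cost bases of $M_i$ for both $i$. The minimum $c_i$-cost bases of $M_i$ are the bases of a matroid, and the greedy algorithm provides an oracle for it.
\end{proof}

Corollary \ref{cor:main} now follows from Theorems \ref{thm:main} and \ref{thm:gap}. In the next two sections $c\equiv0$, so $\cB$ is the family of all common bases.

\section{General observations on blockers}\label{sec:gen}

The matroid intersection theorem, applied to $S-H$, describes the blockers.

\begin{thm}[Edmonds \cite{ed70}]\label{thm:edmonds}
A set $H$ is a blocker of $\cB$ if and only if $S-H$ has a partition into sets $F_1,F_2$ with $r_1(F_1)+r_2(F_2)\le R-1$.
\end{thm}

A \textbf{packing} is a function $z:\cB\to\mathbb{R}_+$ with $\sum_{B\ni e}z(B)\le w(e)$ for every $e\in S$. By linear programming duality, the maximum total value of a packing is $\tau^*$. The constraints of \eqref{eq:lp} can be separated by weighted matroid intersection. Therefore a maximum packing with at most $m$ bases in its support can be computed in polynomial time \cite[Section 6.5]{gls}.

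\begin{cl}\label{cl:avg}
Let $\tau^*>0$, let $z$ be a maximum packing, and let $H\subseteq S$. Some $B$ in the support of $z$ satisfies $|B\cap H|\le w(H)/\tau^*$.
\end{cl}

\begin{proof}
We have $\sum_B z(B)|B\cap H|\le w(H)$ and $\sum_Bz(B)=\tau^*$.
\end{proof}

\section{The case of two matroids}\label{sec:two}

We proceed in two steps. First we define classes of blockers over which the weight can be minimized by one minimum cut. Then we show that few classes suffice to contain an optimal blocker.

\subsection{Finding the best blocker of a skeleton}

\begin{defn}
A \emph{skeleton} is a triple $(N,P_1,P_2)$ of subsets of $S$ such that, for $i=1,2$, the set $P_i$ is disjoint from $N$ and $N\cup P_i$ is independent in $M_i$, and furthermore
\[
|N|+|P_1|+|P_2|\le R-1 .
\]
For $Y\subseteq N$ we put
\[
H(Y)=S-\spn_1(P_1\cup Y)-\spn_2(P_2\cup(N-Y)).
\]
\end{defn}

The two closures have ranks $|P_1|+|Y|$ and $|P_2|+|N-Y|$, which add up to at most $R-1$. So every $H(Y)$ is a blocker. The purpose of the definition is that this holds however $N$ is divided, so no constraint on $Y$ remains.

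\begin{cl}\label{cl:cut}
For a given skeleton, a set $Y\subseteq N$ minimizing $w(H(Y))$ can be found by one minimum cut computation in a network with $O(m)$ nodes.
\end{cl}

\begin{proof}
Take new nodes $s$ and $t$, and let $e\in S$. If $e\in\spn_i(P_i\cup N)$, then the independence of $P_i\cup N$ implies that there is a unique minimal set $C_i(e)\subseteq N$ with $e\in\spn_i(P_i\cup C_i(e))$. Otherwise put $C_i(e)=\{t\}$ for $i=1$ and $C_i(e)=\{s\}$ for $i=2$. Then
\begin{equation}\label{eq:cutcond}
e\in H(Y)\iff C_2(e)\text{ meets }Y+s\ \text{ and }\ C_1(e)\text{ meets }(N-Y)+t .
\end{equation}
The network has the nodes of $N+s+t$ and two further nodes $e',e''$ for each $e\in S$. It has an arc $e'e''$ of capacity $w(e)$. It also has arcs of infinite capacity from each node of $C_2(e)$ to $e'$, and from $e''$ to each node of $C_1(e)$.

Consider the $s$--$t$ cuts whose source side meets $N$ in $Y$. The nodes $e',e''$ can be placed separately for each $e$. If both conditions in \eqref{eq:cutcond} hold, the best placement costs $w(e)$. If $C_2(e)$ misses $Y+s$, placing both on the sink side costs nothing. If $C_1(e)$ misses $(N-Y)+t$, placing both on the source side costs nothing. So the cheapest such cut has capacity $w(H(Y))$.
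\end{proof}

\subsection{Guessing the skeleton}

\begin{cl}\label{cl:skel}
Let $H$ be a blocker and let $B$ be a common base with $|B\cap H|\le q$. Then there are a set $K\subseteq B$ and a skeleton $(B-K,P_1,P_2)$ such that
\[
|K|\le2q-1,\qquad |P_1|+|P_2|\le 2q-2,
\]
and $H(Y)\subseteq H$ for some $Y\subseteq B-K$.
\end{cl}

\begin{proof}
Take $F_1,F_2$ from Theorem \ref{thm:edmonds}. For $i=1,2$, extend $B\cap F_i$ to a maximal $M_i$-independent subset $X_i$ of $F_i$, and let $J_i=X_i-B$. We have $|X_1|+|X_2|\le R-1$ and $|B\cap F_1|+|B\cap F_2|\ge R-q$. Hence
\[
|J_1|+|J_2|\le q-1 .
\]
Next extend $X_i$ to a base of $M_i$, using elements of the base $B$ only. The result has the form $(B-K_i)\cup J_i$ with $K_i\subseteq B$ and $|K_i|=|J_i|$. Define
\[
K=(B\cap H)\cup K_1\cup K_2,\qquad N=B-K,\qquad P_i=X_i-N,\qquad Y=N\cap F_1 .
\]
Then $|K|\le 2q-1$. The set $N\cup P_i$ is contained in $(B-K_i)\cup J_i$, so it is independent in $M_i$. Each element of $N$ lies in exactly one of $F_1$ and $F_2$, so $X_1=P_1\cup Y$ and $X_2=P_2\cup(N-Y)$. It follows that
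\[
|N|+|P_1|+|P_2|=|X_1|+|X_2|\le R-1 .
\]
Thus we have a skeleton, and $|N|=R-|K|$ gives $|P_1|+|P_2|\le|K|-1$. Finally $F_i\subseteq\spn_i(X_i)$, so $H(Y)\subseteq H$.
\end{proof}

\medskip
\noindent\textsf{Algorithm} \textsc{Blocking-Common-Bases}

\noindent INPUT: Matroids $M_1,M_2$ on $S$ and a weight function $w$.

\noindent OUTPUT: A minimum weight blocker of the common bases.
\begin{enumerate}\itemsep0pt
\item If the elements of weight $0$ form a blocker, output them and STOP.
\item Compute a maximum packing $z$ with at most $m$ bases in its support, and its value $\tau^*$. Let $best=\infty$.
\item For $q=1,2,\dots$ do
\begin{enumerate}\itemsep0pt
\item For every $B$ in the support of $z$, list the skeletons $(B-K,P_1,P_2)$ with $K\subseteq B$, $|K|\le 2q-1$ and $|P_1|+|P_2|\le2q-2$.
\item For each of them, find a lightest set $H(Y)$ by Claim \ref{cl:cut}. If $w(H(Y))<best$, then let $H=H(Y)$ and $best=w(H)$.
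\item If $best<(q+1)\tau^*$, then output $H$ and STOP.
\end{enumerate}
\end{enumerate}

\begin{cl}\label{cl:correct}
The algorithm stops in round $q=\lfloor\gamma\rfloor$ at the latest, and its output is optimal.
\end{cl}

\begin{proof}
If the algorithm passes Step 1, then $\tau^*>0$. Every candidate is a blocker, so $best\ge\tau$ at all times. The stopping rule therefore cannot apply while $q+1\le\gamma$. Now let $q=\lfloor\gamma\rfloor$ and let $H^*$ be an optimal blocker. By Claim \ref{cl:avg}, some $B$ in the support of $z$ has $|B\cap H^*|\le q$. By Claim \ref{cl:skel}, this round finds a blocker of weight at most $w(H^*)$. Thus $best=\tau<(q+1)\tau^*$, and the algorithm stops.
\end{proof}

\subsection{Analysis}

In round $q$ there are at most $m$ choices for $B$, at most $(m+1)^{2q-1}$ for $K$, and at most $(2m+1)^{2q-2}$ for the pair $(P_1,P_2)$. Each network is built with $O(m^2)$ oracle calls. Summing over $q\le\gamma$ gives $O((2m+1)^{4\gamma})$ minimum cut computations. Together with Claim \ref{cl:correct} and Theorem \ref{thm:versions}, this proves Theorem \ref{thm:main}.

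\section{The case of covers}\label{sec:covers}

In this section we prove Theorem \ref{thm:gap}. For a family $\cF$ of bi-sets, let
\[
P_{\cF}=\{x\in[0,1]^A:\ \varrho_x(X)\ge p(X)\text{ for every }X\in\cF\},
\]
and let $P$ denote this polytope when $\cF$ contains all bi-sets. We use the following result. Its second statement comes from uncrossing an optimal dual solution.

\begin{thm}[Frank \cite{f79,f09}, Frank and Tardos \cite{ft}]\label{thm:frank}
If $p$ is intersecting supermodular, then $P$ is the convex hull of the covers of $p$. For every linear objective there is a laminar family $\cF$ such that the minimum over $P_{\cF}$ equals the minimum over $P$.
\end{thm}

\subsection{Laminar families}

\begin{thm}\label{thm:laminar}
Let $\cF$ be laminar, let $p\le k$, and let $Q$ be a face of $P_{\cF}$. Let $\tau>0$, and suppose that for every $H\subseteq A$ with $w(H)<\tau$ some point of $Q$ vanishes on $H$. Then $Q$ has a point $x$ with $x\le 2kw/\tau$.
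\end{thm}

\begin{proof}
We describe $Q$ as a set of circulations and verify Hoffman's condition. The main step is to cut a blocker out of any deficient node set while lowering its deficiency by at most $2k$.

\paragraph{The network.}
The face $Q$ arises by turning some of the defining inequalities into equations. Delete the arcs $a$ with the equation $x(a)=0$. Let $l(a)=1$ for the arcs with the equation $x(a)=1$, and $l(a)=0$ for the others.

Let $T$ be the tree on $\cF+o$ with root $o$, in which the parent of $X$ is the smallest member of $\cF$ strictly containing $X$, or $o$ if there is none. Write $T_X$ for the node set of the subtree at $X$, and $\oT_X$ for its complement. The members of $\cF$ entered by an arc $a$ are consecutive on a path towards $o$. We build a network on $\cF+o$ with two kinds of arcs.
\begin{itemize}\itemsep0pt
\item Each $X\in\cF$ has a \emph{tree arc} going up to its parent, with lower bound $p(X)$. The upper bound is $p(X)$ if $\varrho_x(X)=p(X)$ is one of the equations, and $\infty$ otherwise.
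\item Each $a\in A$ has a \emph{link} with bounds $l(a)$ and $1$. It goes down from the parent of the highest member entered by $a$ to the lowest member entered by $a$. If $a$ enters no member, the link is a loop.
\end{itemize}
The link of $a$ enters $T_X$ exactly when $a$ enters $X$, and the only arc leaving $T_X$ is the tree arc of $X$. So the feasible circulations correspond to the points of $Q$.

Put $\lambda=\tau/(2k)$, and call a link \emph{light} if $w(a)<\lambda$. A light link has $l(a)=0$, by the hypothesis applied to $H=\{a\}$. Let $l$ denote all the lower bounds. Let $u$ denote the upper bounds, except that $u=0$ on the light links. For a node set $\Phi$ of the network, define its \emph{deficiency}
\[
d(\Phi)=l(\delta^{out}(\Phi))-u(\delta^{in}(\Phi)),
\]
and let $\Lambda(\Phi)$ be the set of light links entering $\Phi$. If $d(\Phi)>0$, then no point of $Q$ vanishes on $\Lambda(\Phi)$. Hence
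\begin{equation}\label{eq:one}
d(\Phi)>0\quad\Longrightarrow\quad w(\Lambda(\Phi))\ge\tau .
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
w(\Lambda(\Phi))\ge\lambda\, d(\Phi)\qquad\text{for every }\Phi .
\end{equation}
This is Hoffman's condition \cite[Theorem 11.2]{schrijver} for the network in which each light link has upper bound $w(a)/\lambda$. The other links have $w(a)/\lambda\ge1$. So \eqref{eq:goal} yields the required point.

We use induction on $|\Phi|$, and we may assume that $d(\Phi)>0$. Call $X\in\Phi-o$ a \emph{peak} if its parent is not in $\Phi$. Call $W\notin\Phi$ a \emph{pit} if $W=o$ or the parent of $W$ is in $\Phi$. The tree arc of a pit $W\ne o$ enters $\Phi$. Since $d(\Phi)>0$, its upper bound is finite, and so it equals $p(W)\le k$. For a pit $W$ put $d_W=d(\Phi\cup\oT_W)$.

\paragraph{Choosing a pit.}
Some pit has $d_W>0$. Indeed, if $o\notin\Phi$ then $d_o=d(\Phi)$. If $o\in\Phi$, then every arc entering or leaving $\Phi$ has its lower end in the subtree of exactly one highest pit. Its contribution to $d(\Phi)$ equals its contribution to $d_W$ for that pit $W$, and there are no other contributions. So $d(\Phi)$ is the sum of $d_W$ over the highest pits.

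Fix a pit $W$ with $d_W>0$ such that all other pits $W'\in T_W$ have $d_{W'}\le0$. Let $X_1,\dots,X_t$ be the highest peaks in $T_W$, and put
\[
Z_i=\Phi\cap T_{X_i},\qquad \Psi=\Phi\cup\oT_W=\oT_W\cup Z_1\cup\dots\cup Z_t,\qquad v_i=d(\Psi)-d(\Psi-Z_i).
\]
No arc joins two different subtrees $T_{X_i}$. Therefore, when several of the sets $Z_i$ are removed from $\Phi$ or from $\Psi$, the individual changes in deficiency add up.

\paragraph{Each piece contributes at most $k$.}
We claim that
\begin{equation}\label{eq:piece}
d(\Phi)-d(\Phi-Z_i)\ \le\ v_i\ \le\ k .
\end{equation}
Let $e_i$ be $p(X_i)$ plus the contribution to $d(\Phi)$ of the arcs with both ends in $T_{X_i}$. Let $\Theta$ be $\Phi$ or $\Psi$. Then $d(\Theta)-d(\Theta-Z_i)$ equals $e_i$ minus one term for each link $a$ from $\oT_{X_i}$ to $Z_i$. This term is $l(a)$ if the tail of the link is in $\Theta$, and $u(a)$ otherwise. Since $0\le l(a)\le u(a)$ and $\Phi\subseteq\Psi$, we obtain the first inequality of \eqref{eq:piece}, and also $v_i\le e_i$.

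Now consider the highest pits $W'$ in $T_{X_i}$. An arc inside $T_{X_i}$ that enters or leaves $\Phi$ has its lower end in exactly one of the subtrees $T_{W'}$, and it contributes the same amount to $d(\Phi)$ and to $d_{W'}$. All remaining contributions to $d_{W'}$ come from links with tail above $X_i$. These links leave $\Phi\cup\oT_{W'}$, so their contributions are nonnegative. Hence
\[
e_i\le p(X_i)+\sum_{W'}d_{W'}\le k,
\]
which proves \eqref{eq:piece}.

\paragraph{Cutting out a blocker.}
No link enters $\oT_W$, so \eqref{eq:one} gives $d(\oT_W)\le0$. If $W=o$ then $\oT_W$ is empty. Otherwise the only arc entering $\oT_W$ is the tree arc of $W$, and only links leave it. In both cases $d(\oT_W)\ge-k$.

We know that $d(\oT_W)+\sum_i v_i=d_W>0$. Choose an inclusionwise minimal index set $I$ with $d(\oT_W)+\sum_{i\in I}v_i>0$. Then $I\neq\emptyset$. By minimality and \eqref{eq:piece},
\[
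\sum_{i\in I}v_i\le-d(\oT_W)+k\le2k .
\]
Let $Z=\bigcup_{i\in I}Z_i$, and put $\Phi'=\oT_W\cup Z$ and $\Phi''=\Phi-Z$. Then $d(\Phi')>0$, and \eqref{eq:piece} gives $d(\Phi'')\ge d(\Phi)-2k$.

The tail of a link is an ancestor of its head. So a link entering $\Phi'$ has its head in $Z$ and its tail in $T_W-\Phi$. A link entering $\Phi''$ has its head outside the subtrees $T_{X_i}$ with $i\in I$. Its tail is then outside these subtrees too, and hence outside $\Phi$. Thus $\Lambda(\Phi')$ and $\Lambda(\Phi'')$ are disjoint subsets of $\Lambda(\Phi)$. Applying \eqref{eq:one} to $\Phi'$ and the induction hypothesis to $\Phi''$, we get
\[
w(\Lambda(\Phi))\ge\tau+\lambda(d(\Phi)-2k)=\lambda\, d(\Phi).\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume that $\tau>0$. Let $\mu$ be the minimum cost of a cover, and let $y$ be an optimal solution of \eqref{eq:lp}. For all sufficiently small $\varepsilon>0$, the minimum of $(c+\varepsilon y)x$ over $P$ is attained at a minimum cost cover, so it is at least $\mu+\varepsilon$. There are finitely many laminar families. By Theorem \ref{thm:frank}, one laminar family $\cF$ therefore satisfies
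\[
(c+\varepsilon y)x\ge\mu+\varepsilon\qquad\text{for every }x\in P_{\cF}
\]
for a sequence of values $\varepsilon$ tending to $0$.

It follows that $cx\ge\mu$ on $P_{\cF}$. Hence $Q=\{x\in P_{\cF}:cx=\mu\}$ is a face of $P_{\cF}$, it contains every minimum cost cover, and $yx\ge1$ on $Q$. A set of weight less than $\tau$ misses some minimum cost cover, so Theorem \ref{thm:laminar} applies. For the point $x$ it provides,
\[
1\le yx\le \frac{2k}{\tau}\,wy=\frac{2k\tau^*}{\tau}.\qedhere
\]
\end{proof}

\section{Hard cases}\label{sec:hard}

\subsection{The exponent}

The two arguments of this subsection are known in other settings. We include them to show that the running times above have the right form.

For Theorem \ref{thm:main} we use the oracle argument of Jensen and Korte \cite{jk}. Take unit weights, and let $M_1=M_2$ be the uniform matroid of rank $R$, where $0<R<m$. Then $\tau=m-R+1$. Declaring one arbitrary $R$-element set dependent gives another matroid, in which $\tau=m-R$. A deterministic algorithm needs $\binom mR$ queries to tell these cases apart. Both have $\gamma\le R$, because the elements with $y(e)\ge1/R$ form a blocker for any feasible solution $y$ of \eqref{eq:lp}.

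For Corollary \ref{cor:main} we adapt Wood's reduction for flow interdiction \cite{wood}.

\begin{cl}\label{cl:eth}
Assuming ETH, Problem \ref{prob:2} cannot be solved in time $f(k)|A|^{o(k)}$ for any computable $f$, even if $c\equiv0$.
\end{cl}

\begin{proof}
Under ETH, the existence of a $\kappa$-clique in a graph $(U,E)$ cannot be decided in time $f(\kappa)|U|^{o(\kappa)}$ \cite{chkx}. We may assume that $\kappa\ge4$ and $|E|>\binom\kappa2$. Put $k=\kappa+1$ and $V=\{r,t\}\cup U\cup E$. There is an arc of weight $1$ from $r$ to each $e\in E$. The other arcs have infinite weight: one arc from each $v\in U$ to $t$, then $k$ parallel arcs from each $e\in E$ to each of its two ends, and $k$ parallel arcs from $t$ to each node of $U\cup E$.

Let $H$ be a blocker of finite weight of the $k$-union-$r$-arborescences. By Edmonds' theorem \cite{ed73}, some non-empty $X\subseteq V-r$ is entered by at most $\kappa$ arcs outside $H$. This forces $t\in X$. Moreover $K=U-X$ has at most $\kappa$ nodes, and $X$ contains every edge that is not induced by $K$. If $K$ induces $i(K)$ edges, then
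\[
w(H)\ge|E|-i(K)-(\kappa-|K|)\ge|E|-\binom\kappa2 ,
\]
and equality requires $K$ to be a $\kappa$-clique. Conversely, if $K$ is a $\kappa$-clique, then the arcs from $r$ to the edges not induced by $K$ form a blocker of this weight.
\end{proof}

\subsection{Undirected graphs}

An edge set is \textbf{$(2,\ell)$-sparse} if every set $X$ of at least two nodes induces at most $2|X|-\ell$ of its edges. By Nash-Williams' theorem, a graph on $n$ nodes has two edge-disjoint spanning trees if and only if it has a $(2,2)$-sparse set of $2n-2$ edges \cite[Chapter 51]{schrijver}. It is generically rigid in the plane if and only if it has a $(2,3)$-sparse set of $2n-3$ edges \cite{laman}. In both cases the sparse sets are the independent sets of a matroid.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We reduce from the minimum circuit problem of transversal matroids, which is NP-hard \cite{mccormick}. In that problem a bipartite graph with classes $U$ and $J$ is given, and we seek a smallest set $Z\subseteq U$ that cannot be matched into $J$. We may assume that $U$ itself cannot be matched, and that $J$ has no isolated node.

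Construct a graph $G_0$ with loops, on a node set $V_0\supseteq U$. For each $j\in J$ with neighbours $u_1,\dots,u_d$, take a path on new nodes $j_1,\dots,j_d$. Add the edges $j_iu_i$, and add a loop at each end of the path (two loops at $j_1$ if $d=1$). Each $u\in U$ gets two loops, one of which is called \emph{light}. All other edges and loops are \emph{heavy}. For $Z\subseteq U$, let $G_0^Z$ be obtained by deleting the light loops at $Z$.

Call a set of $2|V_0|$ edges \emph{full} if every $Y\subseteq V_0$ induces at most $2|Y|$ of them, loops included. By Hall's theorem, a full set exists if and only if every node can be assigned two incident edges, with no edge assigned twice. We claim that
\begin{equation}\label{eq:full}
G_0^Z\text{ contains a full set}\iff Z\text{ can be matched into }J .
\end{equation}
The $d$ nodes of the path of $j$ are incident with $2d+1$ edges and need $2d$ of them. So they can give up at most one of the edges $j_iu_i$. They can give up any chosen one: assign the loops and path edges towards $j_i$, and let each other node $j_h$ also take $j_hu_h$. A node of $U-Z$ is served by its own two loops, while a node of $Z$ needs an edge given up by some path. This proves \eqref{eq:full}.

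Without its loops, $G_0$ is simple. Its nodes can be deleted one by one, first along the paths and then in $U$, so that each has degree at most $2$ when it is deleted. Hence
\begin{equation}\label{eq:sparse}
\text{the non-loop edges of $G_0$ form a $(2,3)$-sparse set.}
\end{equation}

\emph{Two spanning trees.} Add a node $g$, and replace each loop at a node $v$ by an edge $vg$. For a set of $2|V_0|$ edges, the $(2,2)$-sparsity inequalities of the node sets avoiding $g$ hold by \eqref{eq:sparse}. The inequalities of the node sets containing $g$ say that the edge set is full. Give weight $1$ to the light edges and $|U|+1$ to the heavy ones. By \eqref{eq:full}, the minimum weight of a blocker is the minimum size of a set that cannot be matched.

\emph{Rigidity.} Replace each loop at a node $v$ by an edge from $v$ to a new node, called its \emph{pin}. Join the pins by a minimally rigid graph $\Gamma$ of heavy edges, and call the resulting simple graph $G_1$. Let $F$ be a set of $2|V_0|$ edges outside $\Gamma$. We show that $F\cup\Gamma$ is $(2,3)$-sparse if and only if $F$ is full.

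Write a node set as $Y\cup\Pi$, where $Y\subseteq V_0$ and $\Pi$ consists of pins. Taking all pins for $\Pi$ shows that fullness is necessary. Conversely, let $F$ be full. If $|\Pi|\ge2$, then the set induces at most $2|Y|+2|\Pi|-3$ edges. If $\Pi=\emptyset$, its inequality holds by \eqref{eq:sparse}. If $|\Pi|=1$, the pin adds at most one edge to those induced by $Y$, so the inequality again follows from \eqref{eq:sparse}.

Since $\Gamma$ is sparse, it extends to a base of the rigidity matroid. So by \eqref{eq:full}, $G_1$ is rigid, and deleting the light edges at $Z$ destroys its rigidity exactly when $Z$ cannot be matched.

It remains to protect the heavy edges. For each heavy edge $uv$, add $|U|+1$ new nodes that form a clique together with $u$ and $v$. Call the resulting graph $G_2$. A clique on $h\ge3$ nodes stays rigid when at most $h-3$ edges are deleted. Indeed, an end of a deleted edge still has degree at least $2$, and the other nodes span a rigid graph by induction. Also, a rigid graph attached to the rest of a graph at just two nodes $u,v$ has the same effect on rigidity as the edge $uv$.

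Consequently, a set of at most $|U|$ edges destroys the rigidity of $G_2$ if and only if its light edges destroy the rigidity of $G_1$. The minimum number of edges needed is therefore the minimum size of a subset of $U$ that cannot be matched into $J$.
\end{proof}

\end{document}
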